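\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Rescaled urns with arbitrary draws: local reinforcement and simultaneous absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An urn that discounts its past geometrically is driven by an iterated function system, and its stationary law is the projection of an ergodic measure. We ask whether one system can make this law absolutely continuous simultaneously for \emph{all} ergodic sequences of draws whose entropy exceeds the Lyapunov exponent. We prove that: (i) for Bernoulli convolutions this fails for every discount factor in $(1/2,1)$ that is not an algebraic integer, since a generic continuous drawing rule has a singular stationary law; (ii) it holds for projective updates that have algebraic coefficients and generate a free group, with no independence or mixing assumption on the draws; (iii) for these projective updates the dimension formula holds for every ergodic sequence. The results apply to hidden Markov filters fed with data from a wrong model.

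\medskip\noindent
{\em keywords:} absolute continuity; Bernoulli convolution; Blackwell measure; compact Markov chain; coupling; ergodic measure; Poisson equation; P\'olya urn; spectral gap.
\end{abstract}

\section{Introduction: framework and motivation}

Let $(f_i)$ be finitely many smooth increasing maps of a compact interval $I$ into itself, which are strict contractions in some smooth coordinate. Given a stationary ergodic sequence of indices $(\xi_n)_{n\in\mathbb Z}$, the recursion
\[
\psi_n=f_{\xi_n}(\psi_{n-1})
\]
has exactly one solution in $I$. We write $\nu$ for the law of $\psi_0$. Bernoulli convolutions, Furstenberg measures of positive matrices and Blackwell measures \cite{Bl} arise in this way. Let $h$ be the entropy rate of $(\xi_n)$ and let $\chi=-\E[\log f'_{\xi_1}(\psi_0)]$ be the Lyapunov exponent. One always has $\dim\nu\le h/\chi$, so $\nu$ is singular when $h<\chi$. When $h>\chi$, it is expected to be absolutely continuous unless the maps are exceptional.

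For the dimension, good behaviour is known to be a property of the maps alone. Jordan and Rapaport \cite{JR}, building on \cite{Ho,Sh19}, proved that an exponentially separated affine system satisfies $\dim\nu=\min\{1,h/\chi\}$ for every ergodic sequence. B\'ar\'any, Simon and \'Spiewak \cite{BSS} obtained the same formula for almost every member of a transversal conformal family, with a null set that does not depend on the sequence. These works leave open the corresponding question for absolute continuity.

\begin{quote}
{\bf (Q)} Can a system make $\nu$ absolutely continuous for \emph{every} stationary ergodic sequence with $h>\chi$? Is this the case for Bernoulli convolutions with a typical parameter?
\end{quote}

The available theorems fix the sequence first, or restrict it to a regular class. For Bernoulli convolutions with independent digits, absolute continuity holds outside a set of parameters of dimension zero \cite{So,Sh14,SS}. Gibbs measures and smooth place-dependent probabilities are treated under transversality in \cite{BSSS,BSSS2}. For M\"obius maps and independent draws, the dimension formula is due to Hochman and Solomyak \cite{HS}. Absolutely continuous examples were given in \cite{BPS,Bo}, and Kittle \cite{Ki} found a criterion that requires $h/\chi$ to be large. To our knowledge, negative answers to (Q) were known only for exceptional parameters, such as those of Erd\H os \cite{Er}, and no positive answer was known for a system in which $h>\chi$ can occur. We answer both parts of (Q).

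\subsubsection*{Rescaled urns}

In the Rescaled P\'olya urn of Aletti and Crimaldi \cite{AC}, past reinforcement is multiplied by a factor $\beta<1$ at every step. With two colours and in the stationary regime, the discounted number of draws of one colour satisfies
\begin{equation}\label{urn}
\psi_{n+1}=\beta\psi_n+\xi_{n+1},\qquad
\PP(\xi_{n+1}=1\mid\text{past})=p(\psi_n),
\end{equation}
where $\xi_n\in\{0,1\}$, $I=[0,1/(1-\beta)]$ and $p$ is affine. The key idea of \cite{AC} is that the discount turns the urn into a compact Markov chain. Two copies of this chain can be compared by maximal coupling, and its Poisson equation can be solved explicitly because the update is linear. That paper uses these tools to derive a chi-squared test, and does not study whether the stationary law has a density. Here, for affine updates, we solve the Poisson equation for exponentials instead of linear functions, and we use maximal coupling in Lemma \ref{lip}.

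We extend the model in two ways. First, in \eqref{urn} we allow any \emph{drawing rule}, that is, any continuous $p:I\to(0,1)$. Second, we allow \emph{projective updates}. In this case $I=[0,1]$, and the outcome $i\in\{1,\dots,d\}$ multiplies the composition $(x,1-x)^\top$ by a matrix $M_i$ with positive entries and positive determinant. The new composition, after normalization, is $(f_i(x),1-f_i(x))^\top$. Thus $f_i$ is a M\"obius map, an element of $G=\mathrm{PSL}_2(\R)$. We view $G$ as a group of $3\times3$ matrices through the adjoint representation, with the Hilbert--Schmidt norm, and consider the following condition.

\begin{quote}
{\bf (D)} There is $c_0>0$ such that every reduced word $\gamma$ of length $n\ge1$ in $f_1^{\pm1},\dots,f_d^{\pm1}$ satisfies $\|\gamma-1\|\ge c_0^{\,n}$.
\end{quote}

Condition (D) holds whenever the $M_i$ have algebraic entries and the $f_i$ freely generate a free group. Such systems are dense (Lemma \ref{free}).

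\subsubsection*{Absolute continuity results}

\begin{theorem}\label{main1}
Suppose that $\beta\in(0,1)$ is not an algebraic integer. For a dense $G_\delta$ set of drawing rules in the uniform norm, the urn \eqref{urn} has a unique stationary law, and this law is singular. In particular, for every $\eps>0$ there is a stationary ergodic sequence in $\{0,1\}$ with $h>\log2-\eps$ such that $\sum_{j\ge0}\beta^j\xi_{-j}$ has a singular law.
\end{theorem}

Here $\chi=\log(1/\beta)$. Hence simultaneous absolute continuity fails for all but countably many $\beta\in(1/2,1)$, including all rational ones. It fails even for draws whose conditional probabilities are uniformly close to $1/2$. For exponentially separated $\beta$, these singular laws have dimension one by \cite{JR}.

\begin{theorem}\label{main2}
Suppose that the projective updates $f_1,\dots,f_d$ satisfy {\rm(D)}. Then for every stationary ergodic sequence of draws we have $\dim\nu=\min\{1,h/\chi\}$, and $\nu$ is absolutely continuous whenever $h>\chi$.
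\end{theorem}

The two theorems do not classify all systems. We leave open the algebraic integers in Theorem \ref{main1}, and projective systems that fail (D). In particular, we make no claim about Lebesgue almost every tuple of matrices.

Several ingredients have a history. Frequencies whose multiples by powers of $1/\beta$ are close to integers go back to \cite{Er}. Testing singularity with a lacunary average is classical for Riesz products, and our category argument is in the spirit of \cite{CQ}. The spectral estimate behind Theorem \ref{main2} follows the method of Bourgain and Gamburd \cite{BG}, developed for non-compact groups in \cite{BY,BISG} and applied to Furstenberg measures in \cite{Bo}. The entropy step is a variant of Avez's inequality between entropy and spectral radius \cite{Av}. It uses only domination of measures, and this is why no independence is needed.

\subsubsection*{Statistical application}

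Consider a two-state Markov chain that switches with probability $1/10$, and whose state is misread with probability $6/13$. The posterior probability of the first state is updated by the matrices
\[
M_1=\begin{pmatrix}63&7\\6&54\end{pmatrix},\qquad
M_2=\begin{pmatrix}54&6\\7&63\end{pmatrix}.
\]
They satisfy Lemma \ref{free}(b) with the prime $7$, so (D) holds. Their determinant is $3360$ and their column sums are at most $69$. Hence $f_i'\ge3360/69^2$, and $\chi<\log1.42$ for every input.

By Theorem \ref{main2}, the stationary law of this filter has a density for \emph{every} stationary ergodic stream of data with entropy rate at least $\log1.42$, whether or not the stream comes from the model. Data from the model have conditional probabilities at most $7/13$. So they have $h\ge\log(13/7)$, and the Blackwell measure is a special case.

\subsubsection*{Structure of the paper}

Section \ref{model} fixes the notation and collects basic facts. Section \ref{properties} studies the affine and the projective case separately. Section \ref{proofs} deduces Theorems \ref{main1} and \ref{main2}. The Appendix contains a spectral estimate (Section \ref{spectral}) and the coupling bound derived from it (Section \ref{coupling}).

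\section{The rescaled urn models}\label{model}

Words are written in chronological order, so that $f_w=f_{w_k}\circ\cdots\circ f_{w_1}$ for $w=(w_1,\dots,w_k)$. We write $p_w(x)$ for the probability that the next $k$ draws form $w$, given that the present state is $x$. The image of a measure $\nu$ under $f$ is $f\nu$. The symbol $|\cdot|$ denotes cardinality or Lebesgue measure. The letter $C$ denotes positive constants that may change from line to line.

For the urn \eqref{urn} we have
\[
f_w(x)=\beta^kx+s_w,\qquad s_w=\sum_{j=1}^kw_j\beta^{k-j}.
\]
Its transition operator is $PF(x)=p(x)F(\beta x+1)+(1-p(x))F(\beta x)$. It preserves continuous functions, so stationary laws exist.

\begin{lemma}\label{lip}
If the drawing rule $p$ is Lipschitz, then the functions $\log p_w$ have a common Lipschitz constant, and \eqref{urn} has a unique stationary law.
\end{lemma}

\begin{proof}
After $j$ equal draws, two urns started at $x$ and $y$ are at distance $\beta^j|x-y|$. Summing over $j$ gives the first claim. It follows that the laws of the whole sequence of draws from $x$ and from $y$ have a density ratio between $1/C$ and $C$. Under their maximal coupling all the draws agree with probability at least $1/C$, and then the distance between the two urns tends to zero. By Birkhoff's theorem, two ergodic stationary laws give the same integral to every continuous function. (This argument goes back to \cite{DF}.)
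\end{proof}

For projective updates we have
\begin{equation}\label{dist}
f_w(x)=f_w(0)+f_w'(0)\,\frac{x}{1+c_wx},\qquad C^{-1}\le1+c_w\le C.
\end{equation}
Indeed, $1+c_w$ is the ratio of the two column sums of $M_{w_k}\cdots M_{w_1}$. It therefore lies between the ratios of the entries in the two rows of $M_{w_1}$. In particular, $f_w'(x)/f_w'(0)$ is bounded above and below on $I$.

In the coordinate $\log(x/(1-x))$ every $f_i$ is a strict contraction. So the following result on $C^1$ conformal systems applies.

\begin{theorem}[Feng and Hu {\cite[Theorems 2.2 and 2.8]{FH}}]\label{fh}
For every stationary ergodic sequence of draws there is $\alpha=\dim\nu\in[0,1]$ such that $\log\nu(B(x,r))/\log r\to\alpha$ as $r\to0$, for $\nu$-almost every $x$. Moreover,
\[
\alpha\chi=H(\xi_1\mid\psi_0)-H(\xi_1\mid\psi_1)\le h.
\]
\end{theorem}

\begin{lemma}\label{free}
Condition {\rm(D)} holds in each of the following cases.
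\begin{itemize}
\item[\rm(a)] The $M_i$ have algebraic entries and the $f_i$ freely generate a free group.
\item[\rm(b)] The $M_i$ have integer entries and rank one modulo a prime $\ell$, and their $2d$ kernels and images are distinct lines of $\mathbb F_\ell^2$.
\end{itemize}
The systems satisfying {\rm(b)} are dense among all systems of $d$ projective updates.
\end{lemma}

\begin{proof}
In case (a), there is an integer $q\ge 1$ such that, for a word $\gamma$ of length $n$, the entries of $q^n(\gamma-1)$ are algebraic integers of a fixed number field. All their conjugates have modulus at most $C^n$. A non-zero entry has algebraic norm at least one in absolute value, which gives (D).

In case (b), represent $f_i^{-1}$ by the adjugate of $M_i$. Modulo $\ell$ it has rank one, with kernel and image exchanged. In a reduced word, the image of each factor differs from the kernel of the factor on its left. The product thus has rank one modulo $\ell$, and is not a scalar matrix. So (a) applies.

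Finally, if $\ell\ge2d$, there are residues as in (b). Every real matrix can be approximated, up to a scalar, by integer matrices with prescribed residues.
\end{proof}

\section{Properties of the rescaled urn models}\label{properties}

We consider in turn affine and projective updates.

\subsection{The case of affine updates}

A small oscillating change of the rule can concentrate the stationary law on a small set.

\begin{theorem}\label{perturb}
Suppose that $\beta$ is not an algebraic integer. Let $p$ be a Lipschitz drawing rule and let $\delta>0$. There are a drawing rule $p'$ with $\|p'-p\|_\infty<\delta$ and a relatively open set $E\subset I$ with $|E|<\delta$, such that $\nu'(E)>1-\delta$ for every stationary law $\nu'$ of $p'$.
\end{theorem}

The proof has three steps. We choose a frequency $t$, and then bias $\cos(2\pi t\psi_n)$ by a small amount at every time $n$. Lastly we show that many past values of this cosine can be read from the present state alone.

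Put $e_t(x)=e^{2\pi itx}$, and regard $K=\mathbb Q(\beta)$ as a discrete additive group. For a character $\kappa$ of $K$, a number $c\in K$ and a continuous function $g:I\to\mathbb C$, define
\[
A_l^{c,g}(x;\kappa)=\sum_{w\in\{0,1\}^l}p_w(x)\,g(f_w(x))\,\kappa(cs_w).
\]
Let $\kappa_t$ be the restriction of $e_t$ to $K$. Since the update is linear,
\begin{equation}\label{twist}
P^l(g\,e_{tc})=A_l^{c,g}(\,\cdot\,;\kappa_t)\,e_{tc\beta^l}.
\end{equation}

\begin{lemma}\label{char}
There is a character $\kappa$ of $K$ such that:
\begin{itemize}
\item[\rm(i)] $\kappa(\beta^{-j})=1$ for all $j\ge1$, and $\kappa(1)\ne1$;
\item[\rm(ii)] $\sum_l\|A_l^{1,1}(\,\cdot\,;\kappa)\|_\infty<\infty$;
\item[\rm(iii)] $\|A_l^{c,g}(\,\cdot\,;\kappa)\|_\infty\to0$ as $l\to\infty$, for every $c\ne0$ and every continuous $g$.
\end{itemize}
\end{lemma}

\begin{proof}
There is a non-archimedean absolute value $|\cdot|_v$ on $K$ with $|\beta|_v>1$. If $\beta$ is transcendental, use the degree of a rational function. Otherwise, use a prime ideal at which $\beta$ is not integral.

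Let $\mathfrak m=\{y:|y|_v<1\}$. Choose $\kappa$ at random, according to the Haar measure of the compact group of characters that are trivial on $\mathfrak m$. Then $\E[\kappa(y)]$ equals $1$ on $\mathfrak m$ and $0$ elsewhere. Since $\beta^{-j}\in\mathfrak m$ and $1\notin\mathfrak m$, property (i) has positive probability.

Fix $c\ne0$ and a Lipschitz function $g$. If two words $w,w'$ of length $l$ first differ at position $j$, then $|s_w-s_{w'}|_v=|\beta|_v^{l-j}$. Hence $c(s_w-s_{w'})\in\mathfrak m$ forces them to share their first $l-l_c$ letters, where $l_c$ depends only on $c$. With $\bar p=\sup\max(p,1-p)<1$, this gives
\[
\E\big[|A_l^{c,g}(x;\kappa)|^2\big]\le\|g\|_\infty^2\,\bar p^{\,l-l_c}\qquad(x\in I).
\]
By Lemma \ref{lip}, the functions $A_l^{c,g}$ are uniformly bounded and uniformly Lipschitz. So $\|A_l^{c,g}\|_\infty^3\le C\int_I|A_l^{c,g}|^2dx$, and $\E\|A_l^{c,g}\|_\infty\le C\bar p^{\,l/3}$.

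Almost surely, these norms are therefore summable for all $c\ne0$ and all $g$ in a countable dense set of Lipschitz functions. Since $\|A_l^{c,g}\|_\infty\le\|g\|_\infty$, property (iii) extends to every continuous $g$.
\end{proof}

\noindent{\bf Choice of the frequency.}
Fix $\kappa$ as in Lemma \ref{char}. The characters $\kappa_t$ are dense in the dual of the countable group $K$, by Kronecker's theorem. They also return arbitrarily close to the trivial character for arbitrarily large $t$. So $\kappa_t\to\kappa$ pointwise along some sequence $t\to+\infty$. From now on $t$ belongs to this sequence, and $o(1)$ means uniform convergence to zero as $t\to\infty$, with the other parameters fixed.

Write $A_l=A_l^{1,1}(\,\cdot\,;\kappa)$ and $\Delta F(x)=F(\beta x+1)-F(\beta x)$. By \eqref{twist},
\begin{equation}\label{Bl}
\Delta P^le_t=B_l\,e_{t\beta^{l+1}}+o(1),\qquad
B_l(x)=\kappa(\beta^l)A_l(\beta x+1)-A_l(\beta x).
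\end{equation}
We have $\sum_l\|B_l\|_\infty<\infty$, and $B_0=\kappa(1)-1$ is a non-zero constant. Set
\[
b=\tfrac12|B_0|^2,\qquad u=\re(B_0e_{t\beta}),\qquad p'=p+\eps u.
\]
Since $|u|\le2$, for small $\eps>0$ the function $p'$ is a drawing rule within $\delta$ of $p$. Its transition operator is $P'=P+\eps u\Delta$.

\medskip\noindent{\bf Approximate solution of the Poisson equation.}
For a bounded function $F$ and $U=\sum_{l<N}P^lF$ we have
\begin{equation}\label{poisson}
F=(U-P'U)+P^NF+\eps u\,\Delta U.
\end{equation}
We apply this identity twice.

Choose $l_0$ with $2\sum_{l>l_0}\|B_l\|_\infty\le b/8$, and define $Z_t$ by
\[
u\sum_{l\le l_0}\re(B_l\,e_{t\beta^{l+1}})=b+Z_t.
\]
Expanding the products shows that $Z_t$ is the real part of a finite sum of terms $g\,e_{tc}$. The amplitudes $g$ are continuous and independent of $t$. The numbers $c$ are $2\beta$ and $\beta^{l+1}\pm\beta$ for $1\le l\le l_0$, so none of them is zero. Let $C_Z$ be a bound for $\|Z_t\|_\infty$ that is independent of $t$.

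By \eqref{twist} and Lemma \ref{char}(iii), there is $N_1$ with $\|P^{N_1}Z_t\|_\infty\le b/8+o(1)$. Now fix $\eps$ so small that, in addition, $4\eps N_1C_Z\le b/8$. With $U_1=\sum_{l<N_1}P^lZ_t$, identity \eqref{poisson} gives
\begin{equation}\label{Z}
Z_t\ge(U_1-P'U_1)-b/4-o(1).
\end{equation}

Next choose $N_0>l_0$ with $\|A_{N_0}\|_\infty\le\eps b/8$. Put $F_t(x)=\cos(2\pi tx)$ and $U_0=\sum_{l<N_0}P^lF_t$. By \eqref{twist} and \eqref{Bl},
\[
P^{N_0}F_t\ge-\eps b/8-o(1),\qquad u\,\Delta U_0\ge b+Z_t-b/8-o(1).
\]
We insert these bounds and \eqref{Z} in \eqref{poisson}. With $U=U_0+\eps U_1$, the result is
\begin{equation}\label{drift}
F_t\ge\eps b/2+(U-P'U)-o(1),
\end{equation}
where $\|U\|_\infty\le C_U:=N_0+\eps N_1C_Z$. The constant $C_U$ does not depend on $t$.

\medskip\noindent{\bf Proof of Theorem \ref{perturb}.}
Let $(\psi_n)$ be any stationary chain with rule $p'$. Then
\[
\sum_{n=1}^m(U-P'U)(\psi_{-n})
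=\sum_{n=1}^m\big[U(\psi_{-n+1})-P'U(\psi_{-n})\big]+U(\psi_{-m})-U(\psi_0).
\]
The terms in brackets are martingale differences, so this sum has $L^2$ norm at most $C_U(\sqrt m+2)$. Fix $m$, independent of $t$, so large that the sum exceeds $-m\eps b/8$ with probability greater than $1-\delta$, and that $8|I|/(m\eps^2b^2)<\delta$.

By the recursion,
\[
\beta^{-n}\psi_0=\psi_{-n}+\sum_{j=1}^n\beta^{-j}\xi_{-n+j}.
\]
Lemma \ref{char}(i) then gives $F_t(\psi_{-n})=\cos(2\pi t\beta^{-n}\psi_0)+o(1)$ for $n\le m$. Define
\[
S_t(x)=\frac1m\sum_{n=1}^m\cos(2\pi t\beta^{-n}x),\qquad
E=\{x\in I:S_t(x)>\eps b/4\}.
\]
By \eqref{drift}, with probability greater than $1-\delta$ we have $S_t(\psi_0)\ge3\eps b/8-o(1)$. So $\nu'(E)>1-\delta$ for large $t$, uniformly over the stationary laws $\nu'$. On the other hand, $\int_IS_t^2\,dx\to|I|/(2m)$ as $t\to\infty$. Chebyshev's inequality gives $|E|<\delta$ for large $t$. \qed

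\subsection{The case of projective updates}

In this case a singular law must retain all the entropy of the draws.

\begin{theorem}\label{rigid}
Assume {\rm(D)}, and let the draws be stationary and ergodic. If $\nu$ is singular, then $h=\chi\dim\nu$.
\end{theorem}

We use the Hellinger affinity $\A(\mu,\mu')=\int\sqrt{d\mu\,d\mu'}$ of two probability measures. It lies between the success probability $s$ of their maximal coupling and $\sqrt{2s}$. Theorem \ref{couple} in the Appendix states that, if $\nu$ is singular, urns whose last $k$ draws differ can rarely be coupled. We show that an excess of entropy forces the opposite.

Let $\alpha=\dim\nu$. By Theorem \ref{fh}, it is enough to derive a contradiction from
\[
\tau:=(h-\alpha\chi)/2>0.
\]

\medskip\noindent{\bf Classes of words.}
For a word $w$ of length $k$, let $j$ be the integer with $2^{-j}\le f_w'(0)<2^{-j+1}$. Let $J$ be the dyadic interval of length $2^{-j}$ that contains $f_w(0)$. We put two words in the same class if they have the same pair $(j,J)$.

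By \eqref{dist}, there is a compact set $\K\subset G$, independent of $k$, that contains $f_{w'}^{-1}f_w$ whenever $w,w'$ are in the same class. Let $Q_w$ be the interval concentric with $J$ and of length $C2^{-j}$, where $C$ is fixed so that $f_w(I)\subset Q_w$ for every $w$. This interval depends only on the class of $w$. There are at most $Ck$ possible values of $j$. Hence each point lies in the intervals of at most $Ck$ classes.

Let $\sigma\in(0,\tau]$ be given by Theorem \ref{couple} for $\K$ and $\tau$. Fix $0<\eps<\min\{\chi,\sigma/7\}$.

\medskip\noindent{\bf Typical words.}
Let $X=(\xi_1,\dots,\xi_k)$, so that $\psi_k=f_X(\psi_0)$. Let $W$ be the set of words $w$ of length $k$ such that
\[
\PP(X=w)\ge e^{-(h+\eps)k}\qquad\text{and}\qquad\nu(Q_w)\le e^{-(\alpha\chi-2\eps)k}.
\]
The interval $Q_X$ contains $\psi_k$. By Birkhoff's theorem and \eqref{dist}, its length is at most $e^{-(\chi-\eps)k}$ with probability tending to one. So the Shannon--McMillan theorem and Theorem \ref{fh} give $\PP(X\in W)\to1$.

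Clearly $|W|\le e^{(h+\eps)k}$. Let $V$ be a non-empty intersection of $W$ with a class, and let $Q_V$ be the interval of that class. Then $\PP(X\in V)\le\nu(Q_V)$, and therefore
\begin{equation}\label{size}
|V|\le e^{(2\tau+3\eps)k}.
\end{equation}

\medskip\noindent{\bf Lower bound on the affinities.}
Put $q_w(y)=\PP(X=w\mid\psi_k=y)$. Let $D_w$ be the density of the absolutely continuous part of $f_w\nu$ with respect to $\nu$. Computing the law of $\psi_k$ on the event $\{X=w\}$ in two ways gives $q_w\nu=f_w(p_w\nu)$. Hence
\begin{equation}\label{qpD}
q_w(y)=p_w(f_w^{-1}y)\,D_w(y)\qquad\text{for $\nu$-almost every }y.
\end{equation}
For $k=1$, this shows that $\log D_{\xi_1}(\psi_1)$ is integrable, with mean $H(\xi_1\mid\psi_0)-H(\xi_1\mid\psi_1)=\alpha\chi$.

By differentiation of measures on the line, $D_w(y)=\lim\nu(f_w^{-1}J)/\nu(J)$ for $\nu$-almost every $y$, as the interval $J$ shrinks to $y$. These ratios telescope along the orbit, so $D_X(\psi_k)=\prod_{n=1}^kD_{\xi_n}(\psi_n)$ almost surely. By Birkhoff's theorem, $k^{-1}\log D_X(\psi_k)\to\alpha\chi$.

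Next, let $p^*=\prod_{n=1}^k\PP(\xi_n\mid\xi_m,\,m<n)$, evaluated at the observed draws. This is the probability of the word $X$ given all draws up to time $0$, and $-k^{-1}\log p^*\to h$. Since $\psi_0$ is a function of those draws, $\E[p_X(\psi_0)/p^*]\le1$. By Markov's inequality, $p_X(\psi_0)\le e^{-(h-\eps)k}$ with probability tending to one.

Thus, for large $k$, the event
\[
X\in W,\qquad p_X(\psi_0)\le e^{-(h-\eps)k},\qquad D_X(\psi_k)\le e^{(\alpha\chi+\eps)k}
\]
has probability at least $1/2$. This event is determined by $(X,\psi_k)$, whose law is $q_w(y)\,\nu(dy)$. On the event, \eqref{qpD} bounds $q_w$ by $e^{-(h-\alpha\chi/2-3\eps/2)k}\sqrt{D_w}$. We obtain
\begin{equation}\label{lower}
\sum_{w\in W}\int\sqrt{D_w}\,d\nu\ge\tfrac12\,e^{(h-\alpha\chi/2-3\eps/2)k}.
\end{equation}

\medskip\noindent{\bf Upper bound on the affinities.}
For each $V$ as above and large $k$, we have
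\[
\sum_{w,w'\in V}\A(f_w\nu,f_{w'}\nu)\le|V|\,e^{(2\tau+3\eps-\sigma)k}.
\]
If $|V|\ge e^{\tau k}$, this follows from Theorem \ref{couple} and \eqref{size}. Otherwise it follows from $\A\le1$ and $\sigma\le\tau$.

For $w\in V$, the function $D_w$ vanishes outside $Q_V$. Also $\int\sqrt{D_wD_{w'}}\,d\nu\le\A(f_w\nu,f_{w'}\nu)$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\sum_{w\in W}\int\sqrt{D_w}\,d\nu
&\le\Big(\sum_V\nu(Q_V)\Big)^{1/2}\Big(\sum_V\sum_{w,w'\in V}\A(f_w\nu,f_{w'}\nu)\Big)^{1/2}\\
&\le(Ck)^{1/2}\,e^{(h-\alpha\chi/2+2\eps-\sigma/2)k}.
\end{align*}
Since $7\eps<\sigma$, this contradicts \eqref{lower} for large $k$. Theorem \ref{rigid} is proved. \qed

\section{Proof of the absolute continuity results (Theorems \ref{main1} and \ref{main2})}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
The drawing rules form an open subset of $C(I)$, hence a Baire space, in which the Lipschitz rules are dense. If $p_n\to p$ uniformly, every weak limit of stationary laws of $p_n$ is stationary for $p$.

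Let $\mathcal S_j$ be the set of rules for which some open set $E$ with $|E|<1/j$ has mass greater than $1-1/j$ under every stationary law. By compactness and the portmanteau theorem, $\mathcal S_j$ is open. It is dense by Theorem \ref{perturb}.

Let $\mathcal U_j$ be the set of rules whose stationary laws form a set of diameter less than $1/j$, in a fixed metric for weak convergence. It is open by compactness, and dense by Lemma \ref{lip}.

Every rule in the dense $G_\delta$ set $\bigcap_j(\mathcal S_j\cap\mathcal U_j)$ has a unique stationary law, and this law is singular. By uniqueness, the stationary chain is ergodic. The entropy rate of its draws is
\[
h=-\int\big[p\log p+(1-p)\log(1-p)\big]\,d\nu.
\]
It exceeds $\log2-\eps$ if $p$ is uniformly close to $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\nu$ charges a Lebesgue null set. The union $E$ of the images of this set under the countable group generated by the $f_i$ is again null. The event $\{\psi_0\in E\}$ is shift invariant, so it has probability one. Hence $\nu$ is either absolutely continuous or singular.

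In the first case $\dim\nu=1$, and $h\ge\chi$ by Theorem \ref{fh}. In the second case Theorem \ref{rigid} gives $h/\chi=\dim\nu\le1$. Both claims follow.
\end{proof}

\appendix
\section{}

Throughout the Appendix we assume (D). In particular, the group $\Gamma$ generated by the $f_i$ is free on them. We fix $\tau>0$ and a compact set $\K\subset G$. A set $V$ of words of length $k$ is called \emph{admissible} if $|V|\ge e^{\tau k}$ and $f_{w'}^{-1}f_w\in\K$ for all $w,w'\in V$. Constants may depend on the $f_i$, on $\tau$ and on $\K$, but not on $k$ or $V$ unless this is stated.

\subsection{A spectral estimate at high frequencies}\label{spectral}

We identify the real projective line with the circle $\mathbb T=\R/2\pi\mathbb Z$, by the Cayley transform. The group $G$ acts unitarily on $L^2(\mathbb T)$ by $\pi(\gamma)u=\sqrt{(\gamma^{-1})'}\;u\circ\gamma^{-1}$. For an admissible $V$, let $\theta$ be the law of $f_{w'}^{-1}f_w$, where $w,w'$ are independent and uniform in $V$. Put
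\[
T=\int\pi(\gamma)\,\theta(d\gamma).
\]
The measure $\theta$ is symmetric. Also $T=A^*A$, where $A$ is the average of $\pi(f_w)$ over $V$, so $0\le T\le1$.

We use the following result, in which the two exponents of the original statement are replaced by their minimum. Here $\phi_\delta$ is the uniform probability density on $\{\|\gamma-1\|\le\delta\}$, and $H^{(\rho)}$ is the $\rho$-neighbourhood of $H$.

\begin{theorem}[{\cite[Lemma 4.1]{BISG}}, for $G=\mathrm{PSL}_2(\R)$]\label{flat}
For all $a,s>0$ there is $b>0$ such that the following holds for small $\delta>0$. Let $\mu$ be a symmetric probability measure on $G$, supported in $\{\|\gamma-1\|\le\delta^{-b}\}$, with $\|\mu*\phi_\delta\|_2\ge\delta^{-a}$. Suppose that $(\mu*\mu)(H^{(\rho)})\le\delta^{-b}\rho^s$ for all $\rho\ge\delta$ and all proper closed connected subgroups $H$. Then
\[
\|\mu*\mu*\phi_\delta\|_2\le\delta^b\,\|\mu*\phi_\delta\|_2.
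\]
\end{theorem}

Let $\dist$ be the spherical distance on the Riemann sphere $\widehat{\mathbb C}$.

\begin{lemma}\label{escape}
There is $s>0$ such that, for large $k$ and every admissible $V$,
\[
\theta^{*n}\{\gamma:\dist(\gamma z,z')\le\rho\}\le e^{\tau k}\rho^s
\]
for all $n\ge1$, all $\rho\ge e^{-kn}$ and all $z,z'\in\widehat{\mathbb C}$.
\end{lemma}

\begin{proof}
Let $m\ge1$, and let $C_0\ge1$ be a large constant. Let $S$ be the set of $\gamma$ in the support of $\theta^{*m}$ with $\dist(\gamma z,z')\le e^{-C_0km}$. Suppose that $S$ is not empty, fix $\gamma_0\in S$, and take $g_1,g_2\in\gamma_0^{-1}S$.

These two elements have word length at most $4km$ and norm at most $e^{Ckm}$. They move $z$ by at most $e^{(C-C_0)km}$. After composing each with a rotation of the sphere of that size, we obtain elements $\tilde g_1,\tilde g_2\in\mathrm{PSL}_2(\mathbb C)$ that fix $z$.

Fix a non-trivial word $\Omega$ in the second derived subgroup of the free group on two letters. The stabilizer of $z$ is metabelian, so $\Omega(\tilde g_1,\tilde g_2)=1$. Therefore $\|\Omega(g_1,g_2)-1\|\le e^{(C-C_0)km}$, with a new constant $C$ independent of $C_0$. The element $\Omega(g_1,g_2)$ has word length at most $Ckm$. By (D), it is trivial if $C_0$ is large.

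Two elements of a free group either commute or freely generate a free group. So the elements of $\gamma_0^{-1}S$ commute, and they lie in a cyclic subgroup. The $j$-th power of a non-trivial element has length at least $|j|$. Hence $|S|\le8km+1$.

Let $\lambda$ be the regular representation of $\Gamma$. Haagerup's inequality \cite[Lemma 1.4]{Ha} states that $\|\lambda(F)\|\le(k+1)\|F\|_2$ if $F$ is supported on elements of length $k$. It gives $\|\lambda(\theta)\|\le(k+1)^2/|V|$. Every atom of $\theta^{*m}$ has mass at most $\|\lambda(\theta)\|^m$. So, for large $k$,
\[
\theta^{*m}(S)\le(8km+1)\big((k+1)^2e^{-\tau k}\big)^m\le e^{-\tau km/2}.
\]

This bound is uniform in $z$. By conditioning on the last $n-m$ factors, it holds for $\theta^{*n}$ whenever $n\ge m$. For $\rho\le1$, take $m=\lfloor\log(1/\rho)/(C_0k)\rfloor\le n$ and $s=\tau/(2C_0)$. The cases $m=0$ and $\rho>1$ are trivial.
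\end{proof}

\begin{lemma}\label{mix}
Let $R\ge2$ and $\eta\ge1$. If $u$ is a unit vector with $\hat u(n)=0$ for $|n|<\eta$, then
\[
\int_{\|\gamma\|\le R}|\langle\pi(\gamma)u,u\rangle|^2\,d\gamma\le CR^C\eta^{-2/3}.
\]
\end{lemma}

\begin{proof}
Write $\gamma=r_1a_tr_2$, where $r_1,r_2$ are rotations, $t\ge0$ and $a_t'(x)=(\cosh t+\sinh t\cos x)^{-1}$. Haar measure is proportional to $\sinh t\,dr_1\,dt\,dr_2$, and $\|\gamma\|\le R$ implies $t\le\log(CR)$. By Parseval's identity, the integral over $r_1,r_2$ is a convex combination of the numbers $|c_{n,m}(t)|^2$ with $|n|,|m|\ge\eta$, where
\[
c_{n,m}(t)=\frac1{2\pi}\int_{\mathbb T}\sqrt{a_t'(x)}\;e^{i(nx-ma_t(x))}\,dx.
\]
We have $|a_t''(x)|\ge e^{-2t}\sinh t\,|\sin x|$. The supremum and the total variation of $\sqrt{a_t'}$ are at most $Ce^{t/2}$. Apply van der Corput's second derivative test on the two arcs where $|\sin x|\ge\eps$, and the trivial bound elsewhere. This gives
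\[
|c_{n,m}(t)|\le Ce^{2t}\big(\eps+(\eta\,\eps\sinh t)^{-1/2}\big).
\]
The choice $\eps=(\eta\sinh t)^{-1/3}$ yields $|c_{n,m}(t)|\le Ce^{2t}(\eta\sinh t)^{-1/3}$. It remains to integrate the square against $\sinh t\,dt$.
\end{proof}

\begin{theorem}\label{gap}
There is $\sigma_0>0$ such that, for large $k$ and every admissible $V$,
\[
\limsup_n\,\langle Tu_n,u_n\rangle\le3e^{-\sigma_0k}
\]
for every sequence of unit vectors $u_n$ that converges weakly to zero.
\end{theorem}

\begin{proof}
We first treat one band of frequencies, and then combine the bands.

\smallskip\noindent{\em One band.}
Apply Theorem \ref{flat} with $a=1/36$ and with $s$ from Lemma \ref{escape}. Put $i_0=\lceil2/b\rceil$. Fix a large $k$, and let $\eta$ be large in terms of $k$. Let $u$ be a unit vector whose frequencies have modulus in $[\eta,\eta^2)$. Set
\[
\delta=\eta^{-3},\qquad n=\lceil3k^{-1}\log\eta\rceil,\qquad\mu_i=\theta^{*2^in}.
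\]
Since $\theta$ is supported in $\K$, the measures $\mu_0,\dots,\mu_{i_0+1}$ are supported in $\{\|\gamma\|\le R\}$, where $R=\eta^{C_1/k}$ and $C_1$ does not depend on $k$. By taking $k$ large, we make $R$ smaller than any prescribed positive power of $\eta$.

A proper closed connected subgroup $H$ of $G$ is solvable, so it fixes a point $z\in\widehat{\mathbb C}$. If $\gamma\in H^{(\rho)}$ and $\|\gamma^{-1}\|\le R$, then $\dist(\gamma^{-1}z,z)\le CR\rho$. By symmetry and Lemma \ref{escape}, for $\rho\ge\delta$ and $i\le i_0$,
\[
(\mu_i*\mu_i)(H^{(\rho)})\le e^{\tau k}(CR\rho)^s\le\delta^{-b}\rho^s.
\]
Thus Theorem \ref{flat} applies to $\mu_i$ as long as $\|\mu_i*\phi_\delta\|_2\ge\delta^{-a}$. Initially $\|\mu_0*\phi_\delta\|_2\le C\delta^{-3/2}$. Hence some $i\le i_0$ satisfies $\|\mu_i*\phi_\delta\|_2\le\delta^{-a}=\eta^{1/12}$.

Let $N=2^in$, so that $2\le N\le2^{i_0+2}k^{-1}\log\eta$. We have $\|\pi(\phi_\delta)u-u\|_2\le C\delta\eta^2$. By the Cauchy--Schwarz inequality and Lemma \ref{mix},
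\[
\langle T^Nu,u\rangle\le C\eta^{-1}+CR^C\eta^{1/12-1/3}\le\eta^{-1/5}.
\]
Jensen's inequality for the spectral measure of $T$ gives $\|Tu\|_2^N\le\langle T^Nu,u\rangle$. Therefore $\|Tu\|_2\le e^{-\sigma_0k}$, with $\sigma_0=2^{-i_0}/20$.

\smallskip\noindent{\em All bands.}
Let $\Pi_j$ be the projection on the frequencies with modulus in $[2^{2^j},2^{2^{j+1}})$. We have shown that $\|T\Pi_j\|\le e^{-\sigma_0k}$ for large $j$. The operator $T$ is bounded on the Sobolev space $W^{1,2}(\mathbb T)$. So for $i\ge j+2$,
\[
\|\Pi_jT\Pi_i\|=\|\Pi_iT\Pi_j\|\le C\,2^{2^{j+1}-2^i}\le C\,2^{-2^{i-1}}.
\]
The sum of these norms over $i\ge j+2\ge j_0+2$ tends to zero as $j_0\to\infty$. The terms $\langle T\Pi_ju_n,\Pi_iu_n\rangle$ with $|i-j|\le1$ and $i,j\ge j_0$ contribute at most $3e^{-\sigma_0k}$ in total. The part of $u_n$ with frequencies below $2^{2^{j_0}}$ tends to zero in norm. Letting first $n$ and then $j_0$ tend to infinity concludes the proof.
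\end{proof}

\subsection{Coupling technique}\label{coupling}

The spectral estimate limits the success of couplings for every singular measure. No rate of singularity is required.

\begin{theorem}\label{couple}
There is $\sigma\in(0,\tau]$ such that, for large $k$, every admissible $V$ and every singular probability measure $\nu$ on the projective line satisfy
\[
\sum_{w,w'\in V}\A(f_w\nu,f_{w'}\nu)\le e^{-\sigma k}|V|^2.
\]
\end{theorem}

\begin{proof}
The affinity is invariant under bijections. So the left side equals $|V|^2\int\A(\gamma\nu,\nu)\,\theta(d\gamma)$.

Let $\nu_r$ be the convolution of $\nu$ with the uniform law on $[-r,r]\subset\mathbb T$, and let $u_r$ be the square root of its density. Then $\|u_r\|_2=1$ and $\langle\pi(\gamma)u_r,u_r\rangle=\A(\gamma\nu_r,\nu_r)$. Since $\nu$ is singular, $u_r\to0$ almost everywhere as $r\to0$. Being bounded in $L^2$, the functions $u_r$ converge weakly to zero.

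The elements of $\K$ are bi-Lipschitz on $\mathbb T$, with a common constant $L\ge1$. For $\gamma\in\K$ and small $r$ we therefore have
\[
\gamma\nu_r\ge L^{-2}(\gamma\nu)_{r/L},\qquad\nu_r\ge L^{-1}\nu_{r/L}.
\]
Applying the same Markov kernel to two measures cannot decrease their affinity. Hence $\A(\gamma\nu_r,\nu_r)\ge L^{-3/2}\A(\gamma\nu,\nu)$. We integrate in $\theta$, let $r\to0$ and apply Theorem \ref{gap}. This gives
\[
\int\A(\gamma\nu,\nu)\,\theta(d\gamma)\le3L^{3/2}e^{-\sigma_0k},
\]
and we may take $\sigma=\min\{\tau,\sigma_0/2\}$.
\end{proof}

\end{document}
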